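\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\title{On subdivision posets of planar Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Baues}{\operatorname{Baues}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Cay}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\step}[1]{\par\smallskip\emph{Step #1:}}
\newcommand{\case}[1]{\par\smallskip\textsc{Case #1:}}

\begin{document}

\begin{abstract}
  The mixed subdivisions of a Minkowski sum of point configurations
  are partially ordered by refinement. We show that for any number of
  summands in the plane, in general position or not, the proper mixed
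  subdivisions form a homotopy sphere. This answers the
  \emph{Generalized Baues Problem} for all projections of products of
  simplices onto polygons. No such result holds in higher dimension.

  We also show that the fine mixed subdivisions are connected by flips.
  Both theorems apply to the product of a triangle and a simplex, and
  to every point configuration lying on two parallel planes in~$\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper carries a method from the theory of cyclic polytopes over to
the \emph{mixed subdivisions} of Minkowski sums. The method is due to
Edelman, Rambau, and Reiner~\cite{ERR}, who showed that the proper part
of a higher Stasheff--Tamari poset is, up to homotopy, the suspension of
the corresponding poset for one vertex fewer.

Let $A_1,\dots,A_n$ be non-empty finite point configurations with $N$
points in total, and let $d$ be the dimension of the Minkowski sum
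$Q=\conv A_1+\dots+\conv A_n$. A mixed subdivision is a face-to-face
tiling of $Q$ by sums $\conv\sigma_1+\dots+\conv\sigma_n$ with
$\sigma_i\subseteq A_i$, in which the summands match along common faces.
These are the subdivisions induced, in the sense of~\cite{BS}, by the
projection onto $Q$ of a product of simplices of dimension $N-n$. Every
affine projection of a product of simplices arises in this way. The
\emph{Generalized Baues Problem} of Billera, Kapranov, and Sturmfels
(see \cite{BKS},~\cite{Reiner}) asks whether the proper subdivisions,
ordered by refinement, have the same homotopy type as the coherent ones,
which form a sphere.

We answer this question for the plane.

\begin{Theorem}\label{thm:main}
  Let $A_1,\dots,A_n$ be arbitrary point configurations in $\R^2$.
  \begin{enumerate}
  \item[(i)] The poset of proper mixed subdivisions of $Q$ is homotopy
    equivalent to a sphere of dimension $N-n-d-1$.
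  \item[(ii)] The inclusion of the subposet of proper coherent mixed
    subdivisions is a homotopy equivalence.
  \end{enumerate}
\end{Theorem}

The case $d=1$ is contained in~\cite{BKS}. For $d=2$ we know of two
earlier cases. Edelman and Reiner~\cite{ER} treated a single summand in
general position, and the work of Sturmfels and Ziegler~\cite{SZ} covers
sums of segments. The theorem is limited in two directions by known
counterexamples. Rambau and Ziegler~\cite{RZ} showed that it does not
extend to projections of arbitrary polytopes onto polygons.
Liu~\cite{Liu:extension} showed that it fails for sums of segments
in~$\R^3$. Thus the Generalized Baues Problem has a positive answer for
all Minkowski sums in $\R^d$ exactly when $d\le 2$.

Santos~\cite{Santos} proved that the fine mixed subdivisions are
connected by flips when all summands are copies of one triangle. Our
second theorem removes the restriction on the summands.

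\begin{Theorem}\label{thm:flips}
  For arbitrary point configurations $A_1,\dots,A_n$ in $\R^2$, any two
  fine mixed subdivisions of $Q$ are connected by a sequence of flips.
\end{Theorem}

The Cayley trick turns these theorems into statements about ordinary
subdivisions in higher dimension. We write $\Delta^m$ for the vertex set
of an $m$-simplex.

\begin{Corollary}\label{cor:main}
  Let $A$ be either the product of a planar point configuration with
  $\Delta^m$, or a point configuration contained in two parallel planes
  in~$\R^3$. Then the poset of proper subdivisions of $A$ is homotopy
  equivalent to a sphere of dimension $|A|-\dim A-2$, and the
  triangulations of $A$ are connected by flips. In particular, the
  proper subdivisions of $\Delta^2\times\Delta^m$ form a homotopy sphere
  of dimension $2m-1$.
\end{Corollary}

Following~\cite{ERR}, we prove Theorem~\ref{thm:main} by showing that
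adding one point $p$ suspends the poset. The argument of~\cite{ERR}
deletes $p$ from a triangulation by sliding it along the moment curve,
and sorts the simplices swept out by this motion into a sequence of
flips. We have no such deletion map, but the sorting is enough by
itself. If the cells of every subdivision can be ordered as seen from
$p$, then they can be absorbed into the star of $p$ in that order, and
this contracts the whole poset apart from one element. The result is a
Suspension Lemma for arbitrary point configurations
(Lemma~\ref{lem:suspension}).

Acyclicity conditions of this kind are not new. Ours is modelled on the
order of the simplices of a cyclic polytope introduced by
Rambau~\cite{Rambau}. Rambau and Santos~\cite{RS} used that order to
solve the Baues problem for all cyclic polytopes, and we borrow the word
``stackable'' from them. Our treatment of facets whose hyperplane
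contains $p$ parallels the strong Euclidean property of~\cite{SZ}. The
verification of the condition in the plane extends the classical fact
that disjoint convex sets in the plane can be ordered in any fixed
direction~\cite{GY}; in our situation the direction varies from point to
point.

Section~\ref{sec:basics} fixes notation and collects the results we
quote. Section~\ref{sec:homotopy} contains the Suspension Lemma and the
proof of Theorem~\ref{thm:main}, with the geometric details deferred to
Sections~\ref{sec:pulling} and~\ref{sec:plane}.
Theorem~\ref{thm:flips} is proved in Section~\ref{sec:flips}, and
Section~\ref{sec:problems} lists two questions that we leave open.

\section{Notation and Basic Facts}
\label{sec:basics}

Our terminology for subdivisions follows~\cite{DRS}. A \emph{point
configuration} $A$ is a finite family of labelled points in a real
affine space. Several labels may occupy the same position. We write
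$\sigma\cup p$ and $\sigma\sm p$ for adding and removing one point. A
\emph{face} of $\sigma\subseteq A$ is either the empty set or the set of
all points of $\sigma$ at which some affine function attains its maximum
over~$\sigma$. Faces of codimension one and two are \emph{facets} and
\emph{ridges}. If $p\notin\aff F$, then $F\cup p$ is a \emph{pyramid}
with \emph{apex} $p$ and \emph{base}~$F$.

A \emph{subdivision} $S$ of $A$ is a set of full-dimensional subsets of
$A$, called \emph{cells}, such that
\begin{itemize}
\item the convex hulls of the cells cover $\conv A$, and
\item for any two cells, $\sigma\cap\tau$ is a face of both, and
  $\conv\sigma\cap\conv\tau=\conv(\sigma\cap\tau)$.
\end{itemize}
A facet of a cell is \emph{interior} if it does not lie in the boundary
of $\conv A$. It is then a facet of exactly one other cell, the cell
\emph{across} it.

We write $S\le S'$ if every cell of $S$ is contained in a cell of $S'$.
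That cell is unique, and each cell of $S'$ is tiled by the cells of $S$
that it contains. The \emph{Baues poset} $\Baues(A)$ consists of all
subdivisions other than the trivial subdivision $\{A\}$. The regular
subdivisions in it, those induced by a height function, form the
subposet $\Reg(A)$.

A \emph{triangulation} is a subdivision with affinely independent cells.
Two distinct triangulations differ by a \emph{flip} if they refine a
common subdivision whose dependent cells all have $\dim A+2$ points and
all contain the same circuit.

Fix $p\in A$ and a subdivision $S$. Let $\Nn(S)$ be the set of cells of
$S$ that do not contain $p$, and let $\nu(S)$ be the total volume of
these cells. A facet $F$ of a cell $\sigma\in\Nn(S)$ is called
\begin{itemize}
\item a \emph{front} facet if $\aff F$ separates $p$ from $\sigma$ and
  $p\notin\aff F$,
\item a \emph{side} facet if $p\in\aff F$, and
\item a \emph{back} facet otherwise.
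\end{itemize}
Front facets are interior. The cell across an interior back or side
facet again lies in $\Nn(S)$. For a side facet $F$ this holds because a
cell that has $F$ as a facet and contains $p$ would have $p\in F$.

Let $\sigma,\tau\in\Nn(S)$ be distinct cells with a common facet $F$. We
write $\sigma\prec\tau$ if $F$ is a back facet of $\sigma$, and hence a
front facet of $\tau$. We write $\sigma\sim\tau$ if $F$ is a side facet.
The point $p$ is \emph{stackable} in $A$ if no subdivision of $A$ has a
closed sequence of cells in which every step is $\prec$ or $\sim$ and at
least one step is~$\prec$.

A \emph{class} is an equivalence class of the relation on $\Nn(S)$
generated by~$\sim$. It is \emph{minimal} if none of its cells has a
predecessor under~$\prec$. A set $I\subseteq\Nn(S)$ is an \emph{ideal}
if it is a union of classes and contains all predecessors of its cells.
If $p$ is stackable, then every non-empty ideal contains a minimal
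class.

We use the two standard lexicographic constructions
\cite[Section~4.3]{DRS}. \emph{Pulling} $p$ in $S$ replaces each cell
$\sigma\ni p$ by the pyramids $F\cup p$, where $F$ runs over the facets
of $\sigma$ that do not contain~$p$. The result is a subdivision
$S^p\le S$ with $\Nn(S^p)=\Nn(S)$. We call $S$ \emph{pulled} if $S^p=S$,
that is, if every cell containing $p$ is a pyramid with apex~$p$.

For the second construction assume $p\in\aff(A\sm p)$. \emph{Placing}
$p$ extends a subdivision $S_0$ of $A\sm p$ by the pyramids with apex
$p$ over those facets of its cells that lie in the boundary of
$\conv(A\sm p)$ and are visible from~$p$. This is the only subdivision
of $A$ containing $S_0$, and it is regular if and only if $S_0$ is. Let
$S^+$ be obtained by placing $p$ in the trivial subdivision of $A\sm p$.
It is the only subdivision having $A\sm p$ as a cell, so it is a maximal
element of $\Baues(A)$. Placing gives isomorphisms
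\begin{equation}\label{eq:placing}
  \Baues(A\sm p)\cong\Baues(A)_{<S^+},\qquad
  \Reg(A\sm p)\cong\Reg(A)_{<S^+}.
\end{equation}

For $A_1,\dots,A_n\subseteq\R^2$, the \emph{Cayley configuration} is
\[
  \Cay=\Cay(A_1,\dots,A_n)
  =\bigcup_{i=1}^n A_i\times\{e_i\}\subseteq\R^2\times\R^n ,
\]
where $e_1,\dots,e_n$ are the unit vectors. It has $N$ points and
dimension $d+n-1$. We identify a subset $\sigma\subseteq\Cay$ with a
tuple $(\sigma_1,\dots,\sigma_n)$ of subsets $\sigma_i\subseteq A_i$.

Topological statements about a poset refer to its order complex. The
empty poset is the sphere of dimension $-1$. The following results will
be used.

\begin{Theorem}[Cayley trick {\cite[Theorem~3.1]{HRS}}]\label{thm:cayley}
  Replacing each cell $\sigma$ by the sum
  $\conv\sigma_1+\dots+\conv\sigma_n$ is an isomorphism from the poset
  of subdivisions of $\Cay$ onto the poset of mixed subdivisions of~$Q$.
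  Regular subdivisions correspond to coherent mixed subdivisions.
\end{Theorem}

A mixed subdivision is \emph{fine} if it corresponds to a triangulation,
and flips are transported along the same isomorphism.

\begin{Theorem}[{\cite[Chapter~7]{GKZ}, \cite[Chapter~5]{DRS}}]
  \label{thm:secondary}
  The poset $\Reg(A)$ is isomorphic to the poset of non-empty proper
  faces of a polytope of dimension $|A|-\dim A-1$.
\end{Theorem}

\begin{Proposition}[{\cite[Section~10]{Bjorner}}]\label{prop:homotopy}
  Let $P$ and $P'$ be finite posets.
  \begin{enumerate}
  \item[(i)] Order-preserving maps $f,g:P\to P'$ with $f\le g$ are
    homotopic.
  \item[(ii)] If $P'$ is a subposet of $P$, and
    $\{y\in P': y\ge x\}$ is contractible for all $x\in P$, then the
    inclusion is a homotopy equivalence.
  \end{enumerate}
\end{Proposition}

The last fact is a standard criterion, see \cite[Section~4.5]{DRS}. We
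include the argument for the form in which we need it.

\begin{Proposition}\label{prop:criterion}
  A set $S$ of full-dimensional subsets of $A$ is a subdivision if the
  following hold.
  \begin{enumerate}
  \item[(a)] The volumes of its members add up to the volume of
    $\conv A$.
  \item[(b)] Every facet $F$ of a member of $S$ either lies in the
    boundary of $\conv A$ or is a facet of a member on the other side
    of $\aff F$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  By (b), a generic path in the interior of $\conv A$ cannot leave the
  union of the convex hulls, so these cover $\conv A$. By (a), their
  interiors are disjoint. Now fix a point $x$. A generic path near $x$
  joins any two members whose hulls contain $x$ by a sequence of such
  members, with consecutive ones sharing a facet whose hull
  contains~$x$. So the smallest face whose hull contains $x$ is the same
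  in all of them. Taking $x$ in the relative interior of
  $\conv\sigma\cap\conv\tau$ shows that this face is $\sigma\cap\tau$
  and that its hull is $\conv\sigma\cap\conv\tau$.
\end{proof}

\section{The Homotopy Type of $\Baues(\Cay)$}
\label{sec:homotopy}

We deduce Theorem~\ref{thm:main} from the following lemma by induction
on the number of points. The lemma holds in every dimension.

\begin{Lemma}[Suspension Lemma]\label{lem:suspension}
  Let $A$ be a point configuration of positive dimension. Let $p$ be a
  stackable point of $A$ with $p\in\aff(A\sm p)$.
  \begin{enumerate}
  \item[(i)] The poset $\Baues(A)$ is homotopy equivalent to the
    suspension of $\Baues(A\sm p)$.
  \item[(ii)] If the inclusion $\Reg(A\sm p)\subseteq\Baues(A\sm p)$ is
    a homotopy equivalence, then so is the inclusion
    $\Reg(A)\subseteq\Baues(A)$.
  \end{enumerate}
\end{Lemma}

The proof uses three facts, established in Section~\ref{sec:pulling}.
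For subdivisions $S\le S'$ put
\[
  I(S,S')=\{\sigma\in\Nn(S):
  \text{the cell of $S'$ containing $\sigma$ contains $p$}\}.
\]
The total volume of the cells in $I(S,S')$ is $\nu(S)-\nu(S')$. In
particular, $\nu$ reverses order. The three facts are these.
\begin{itemize}
\item The set $I(S,S')$ is an ideal (Lemma~\ref{lem:ideal}).
\item If $S\le S'$ and $\nu(S)=\nu(S')$, then $S^p\le(S')^p$
  (Lemma~\ref{lem:pull}).
\item If $S$ is pulled and $I$ is a union of minimal classes, then there
  is a subdivision $S_I\ge S$ whose cells are the sets $\sigma\cup p$
  with $\sigma\in I$, together with the cells of $S$ not contained in
  any of these sets (Lemma~\ref{lem:absorb}).
\end{itemize}
From the description of $S_I$ we have $\Nn(S_I)=\Nn(S)\sm I$, and
$S_I\le S_J$ for $I\subseteq J$. Moreover,
\begin{equation}\label{eq:below}
  S_I\le S'\quad\text{whenever } S\le S' \text{ and } I\subseteq I(S,S').
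\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:suspension}]
  Let $P=\Baues(A)\sm\{S^+\}$. We first show that $P$ is contractible.
  Let $S^-=\{A\}^p$. Since $A$ is not a pyramid with apex $p$, the
  subdivision $S^-$ is not trivial. It has $\nu(S^-)=0$, so it lies
  in~$P$. Let $0=t_0<t_1<\dots<t_r$ be the values of $\nu$ on $P$, and
  set
  \[
    P_k=\{S\in P:\nu(S)\le t_k\}.
  \]
  Pulling maps $P$ into itself: if $S^p=S^+$, then $A\sm p$ is a cell of
  $S$, which forces $S=S^+$.

  \step{1} \emph{The poset $P_0$ is contractible.}
  By Lemma~\ref{lem:pull}, the map $S\mapsto S^p$ preserves order
  on~$P_0$. The same lemma with $S'=\{A\}$ gives $S^p\le S^-$. So
  $S\ge S^p\le S^-$ for all $S\in P_0$, and
  Proposition~\ref{prop:homotopy}(i) applies.

  \step{2} \emph{For $k\ge1$, the poset $P_k$ is homotopy equivalent to
  \[
    P_k'=P_{k-1}\cup\{S\in P_k: \nu(S)=t_k\text{ and $S$ is pulled}\}.
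  \]}%
  Define $\rho:P_k\to P_k'$ by $\rho(S)=S^p$ if $\nu(S)=t_k$, and
  $\rho(S)=S$ otherwise. To see that $\rho$ preserves order, let
  $S\le S'$. If $\nu(S')<t_k$, then $\rho(S)\le S\le S'=\rho(S')$. If
  $\nu(S')=t_k$, then also $\nu(S)=t_k$, and Lemma~\ref{lem:pull}
  applies. Since $\rho(S)\le S$ and $\rho$ fixes $P_k'$, the claim
  follows from Proposition~\ref{prop:homotopy}(i).

  \step{3} \emph{The inclusion $P_{k-1}\subseteq P_k'$ is a homotopy
  equivalence.}
  By Proposition~\ref{prop:homotopy}(ii) it suffices to show that
  \[
    U=\{S'\in P_{k-1}: S'\ge S\}
  \]
  is contractible for each $S\in P_k'$. If $S\in P_{k-1}$, then $U$ has
  a least element. So assume that $S$ is pulled and $\nu(S)=t_k>0$.

  Let $I$ be a non-empty union of minimal classes in $\Nn(S)$. We claim
  that $S_I\in U$. We have $\nu(S_I)<\nu(S)\le\nu(S^+)$, so
  $S_I\ne S^+$. If $S_I$ were trivial, then $A\sm p$ would be a cell of
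  $S$, contrary to $S\neq S^+$. This proves the claim.

  Let $M$ be the union of all minimal classes. It is non-empty because
  $p$ is stackable and $\Nn(S)\neq\emptyset$. For $S'\in U$ the ideal
  $I(S,S')$ is non-empty, so $M(S')=M\cap I(S,S')$ is a non-empty union
  of minimal classes. This set grows with $S'$. Hence
  $S'\mapsto S_{M(S')}$ is an order-preserving map from $U$ to itself,
  and \eqref{eq:below} gives
  \[
    S'\ \ge\ S_{M(S')}\ \le\ S_M .
  \]
  Therefore $U$ is contractible.

  \step{4} Steps 1 to 3 show that $P=P_r$ is contractible. Since $S^+$
  is maximal, the order complex of $\Baues(A)$ is the union of the order
  complex of $P$ and a cone with apex $S^+$. By \eqref{eq:placing},
  these two contractible complexes intersect in the order complex of
  $\Baues(A\sm p)$. This proves~(i).

  The subdivision $S^+$ is regular, so it corresponds to a facet of the
  polytope in Theorem~\ref{thm:secondary}. Thus $\Reg(A)\sm\{S^+\}$ is
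  the face poset of a ball. The decomposition above therefore restricts
  to a decomposition of the order complex of $\Reg(A)$ into two
  contractible complexes, which intersect in that of $\Reg(A\sm p)$.
  Under the hypothesis of~(ii), the inclusion is a homotopy equivalence
  on both pieces and on their intersection. Hence it is one on the
  union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorems~\ref{thm:cayley} and~\ref{thm:secondary}, it suffices to
  show that the inclusion $\Reg(\Cay)\subseteq\Baues(\Cay)$ is a
  homotopy equivalence. Indeed, $\Reg(\Cay)$ is a sphere of dimension
  \[
    N-(d+n-1)-2=N-n-d-1 .
  \]

  We use induction on $N$. If $\dim\Cay=0$, then every subdivision has a
  single cell and is regular. Otherwise, choose a point $q$ of $A_1$
  located at a vertex of $\conv A_1$, and put $p=(q,e_1)$. Then
  $\Cay\sm p$ is again a Cayley configuration of planar configurations;
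  we drop the first summand if it has become empty.

  If $p\notin\aff(\Cay\sm p)$, then every cell of every subdivision is a
  pyramid with apex $p$. Removing the apex identifies the two posets for
  $\Cay$ with those for $\Cay\sm p$. If $p\in\aff(\Cay\sm p)$, then
  Lemma~\ref{lem:suspension}(ii) applies, since $p$ is stackable by
  Lemma~\ref{lem:stackable}. In both cases the assertion follows from
  the induction hypothesis.
\end{proof}

\section{Lemmas on Pulling}
\label{sec:pulling}

Here $A$ is any point configuration of positive dimension, and $p$ is
any point of~$A$. Stackability is not needed in this section.

\begin{Lemma}\label{lem:ideal}
  For subdivisions $S\le S'$, the set $I(S,S')$ is an ideal in $\Nn(S)$.
\end{Lemma}

\begin{proof}
  Let $\sigma\in I(S,S')$, and let $\tau\prec\sigma$ or
  $\tau\sim\sigma$, with common facet~$F$. Let $\sigma'$ and $\tau'$ be
  the cells of $S'$ containing $\sigma$ and $\tau$. We know that
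  $p\in\sigma'$ and must show that $p\in\tau'$.

  We may assume $\sigma'\ne\tau'$. Then $\sigma'\cap\tau'$ is a common
  facet with affine hull $\aff F$. The point $p$ lies weakly on the side
  of $\tau$ by assumption. It lies weakly on the side of $\sigma$
  because $p\in\sigma'$. Hence
  $p\in\sigma'\cap\aff F=\sigma'\cap\tau'$.
\end{proof}

\begin{Lemma}\label{lem:pull}
  If $S\le S'$ and $\nu(S)=\nu(S')$, then $S^p\le(S')^p$.
\end{Lemma}

\begin{proof}
  The hypothesis says that $I(S,S')$ is empty. So every cell in $\Nn(S)$
  lies in a cell in $\Nn(S')$, and pulling changes neither of them.

  Any other cell of $S^p$ has the form $F\cup p$, where $F$ is a facet
  of a cell $\sigma\in S$ with $p\in\sigma\sm F$. Let $\sigma'$ be the
  cell of $S'$ containing $\sigma$. If $F$ is interior, then the cell of
  $S$ across $F$ does not contain $p$, so it is not contained
  in~$\sigma'$. Whether $F$ is interior or not, it therefore lies in a
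  facet $F'$ of $\sigma'$. As $p\notin\aff F=\aff F'$, the set
  $F'\cup p$ is a cell of $(S')^p$, and it contains $F\cup p$.
\end{proof}

The next lemma absorbs several minimal classes into the star of $p$ at
once. The cells need not be simplices.

\begin{Lemma}\label{lem:absorb}
  Let $S$ be a pulled subdivision, and let $I\subseteq\Nn(S)$ be a union
  of minimal classes. Call a pyramid $F\cup p\in S$ \emph{retained} if
  $F$ is not a facet of a cell in~$I$. Then
  \[
    S_I=\{\sigma\cup p:\sigma\in I\}\ \cup\ (\Nn(S)\sm I)\ \cup\
    \{\text{retained pyramids}\}
  \]
  is a subdivision of $A$, and $S\le S_I$.
\end{Lemma}

\begin{proof}
  Let $F$ be a front facet of a cell $\sigma\in I$. Since $\sigma$ has
  no predecessor, the cell across $F$ contains $p$. Since $S$ is pulled,
  that cell is $F\cup p$. The pyramids obtained in this way are exactly
  the ones that are not retained. The polytope $\conv(\sigma\cup p)$ is
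  tiled by $\conv\sigma$ and the pyramids over the front facets
  of~$\sigma$. So every cell of $S$ lies in a member of $S_I$, and
  condition~(a) of Proposition~\ref{prop:criterion} holds.

  We now verify condition~(b). Call a ridge of $\sigma\in I$ a
  \emph{horizon ridge} if one of the two facets of $\sigma$ containing
  it is a front facet and the other is a back facet. The facets of
  $\sigma\cup p$ are
  \begin{itemize}
  \item the back facets of $\sigma$,
  \item the sets $F\cup p$ with $F$ a side facet of $\sigma$, and
  \item the sets $G\cup p$ with $G$ a horizon ridge of $\sigma$.
  \end{itemize}
  Consider a facet of a member of $S_I$ that does not lie in the
  boundary of $\conv A$. There are three cases.

  \case{1} \emph{It is a set $F$ not containing $p$.}
  Then $F$ is a facet of a cell in $\Nn(S)\sm I$, a back facet of a cell
  in $I$, or the base of a retained pyramid. In none of these situations
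  is $F$ a front or side facet of a cell in $I$, because $I$ is a union
  of minimal classes. So the cell of $S$ on the other side of $F$ either
  belongs to $S_I$, or is a cell $\tau\in I$ with back facet~$F$. In the
  second event $F$ is a facet of $\tau\cup p$.

  \case{2} \emph{It is $F\cup p$ for a side facet $F$ of $\sigma\in I$.}
  The cell $\tau$ across $F$ satisfies $\tau\sim\sigma$, so $\tau\in I$.
  Then $F\cup p$ is a facet of $\tau\cup p$, which lies on the other
  side.

  \case{3} \emph{It is $G\cup p$, where $G$ is a horizon ridge of a cell
  in $I$ or a facet of the base of a retained pyramid.}
  Let $F\supseteq G$ be the front facet at this ridge or the base of
  this pyramid, respectively. In both situations $F\cup p$ is a cell
  of~$S$. It has $G\cup p$ as a facet and lies on the same side of it as
  the member of $S_I$ under consideration. Furthermore:
  \begin{equation}\label{eq:horizon}
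    \text{if $F$ is a facet of a cell in $I$, then $G$ is a horizon
    ridge of that cell.}
  \end{equation}
  The cell of $S$ on the other side of $G\cup p$ is a pyramid
  $F'\cup p$. If it is retained, we are done. Otherwise $F'$ is a front
  facet of a cell $\tau\in I$. Let $F''$ be the second facet of $\tau$
  containing~$G$. If $F''$ is a back facet, then $G\cup p$ is a facet of
  $\tau\cup p$, and we are done again. We exclude the other two
  possibilities.

  Regard the points of $A$ as vectors by appending a coordinate $1$, and
  take the quotient by the linear span of $G$. The quotient is a plane.
  The cells of $S$ having $G$ as a face become sectors of angle less
  than $\pi$ with disjoint interiors. Measure angles from the image of
  $p$, in the direction for which $F'\cup p$ occupies $[0,\alpha]$. Then
  $\tau$ occupies a sector $[\alpha,\beta]$, and the sector of $F\cup p$
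  ends at the angle $2\pi$. The facet $F''$ is a back, side, or front
  facet according as $\beta<\pi$, $\beta=\pi$, or $\beta>\pi$.

  If $\beta>\pi$, then $F''\cup p$ is a cell of $S$ and occupies
  $[\beta,2\pi]$. Hence $F''=F$. Both facets of $\tau$ at $G$ are then
  front facets, contrary to~\eqref{eq:horizon}.

  If $\beta=\pi$, then $F''$ spans the same hyperplane as $G\cup p$ and
  is therefore interior. The cell $\tau^*$ across it satisfies
  $\tau^*\sim\tau$, so $\tau^*\in I$. It occupies a sector
  $[\pi,\gamma]$ with $\gamma<2\pi$, and its facet at the angle $\gamma$
  is a front facet. As before, this facet must be~$F$. The facets of
  $\tau^*$ at $G$ are then a front facet and a side facet, again
  contrary to~\eqref{eq:horizon}.
\end{proof}

\section{Lemmas on Planar Minkowski Sums}
\label{sec:plane}

Throughout this section, $\Cay$ is the Cayley configuration of
$A_1,\dots,A_n\subseteq\R^2$. We fix a point $q$ of $A_1$ located at a
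vertex of $\conv A_1$, put $p=(q,e_1)$, and fix a subdivision $S$
of~$\Cay$. By Theorem~\ref{thm:cayley}, the sums
$\conv\sigma_1+\dots+\conv\sigma_n$ for $\sigma\in S$ form a
face-to-face tiling of $Q$. We call them \emph{tiles}. The first step is
to read off the relations $\prec$ and $\sim$ from this tiling.

\begin{Lemma}\label{lem:normal}
  Let $\sigma,\tau\in\Nn(S)$ be distinct cells with a common facet $F$.
  Then every $F_i$ is non-empty, and the two tiles have the common facet
  $\conv F_1+\dots+\conv F_n$. Let $u$ be a normal vector of this facet
  pointing into the tile of $\tau$, and let $a\in F_1$. Then
  \[
    \sigma\prec\tau\iff\langle u,a-q\rangle>0,\qquad
    \sigma\sim\tau\iff\langle u,a-q\rangle=0 .
  \]
\end{Lemma}

\begin{proof}
  A facet missing one of the $A_i$ would lie in the boundary of
  $\conv\Cay$. So all $F_i$ are non-empty, and their sum has dimension
  $\dim F-(n-1)=d-1$.

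  Choose a non-zero affine function on $\aff\Cay$ that vanishes on $F$
  and is non-negative on~$\tau$. It can be written as
  $(x,e_i)\mapsto\langle u,x\rangle-c_i$. Then $u$ is a normal vector as
  in the statement, and $c_1=\langle u,a\rangle$. The value of the
  function at $p$ is $-\langle u,a-q\rangle$. This value is negative
  exactly when $F$ is a back facet of $\sigma$, and zero exactly when
  $F$ is a side facet.
\end{proof}

Suppose now that $d=2$. Each vertex $z$ of the tiling has a well-defined
decomposition $z=a_1+\dots+a_n$, where $a_i$ is a vertex of
$\conv\sigma_i$ for every tile containing~$z$. This holds because $z$
corresponds to a common face of the cells concerned. Attach to $z$ the
vector
\[
  \xi(z)=a_1-q .
\]
An edge $zz'$ of the tiling is a sum of points and of segments parallel
to it. So $\xi(z')-\xi(z)$ is parallel to $z'-z$, and we may define
\[
  \delta(z,z')=\det(z'-z,\xi(z))=\det(z'-z,\xi(z')) .
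\]
We have $\delta(z',z)=-\delta(z,z')$. Draw an \emph{arrow} $z\to z'$
whenever $\delta(z,z')>0$. The vector $\xi$ is non-zero at both ends of
an arrow.

\begin{Lemma}\label{lem:arrows}
  The arrows form no directed cycle.
\end{Lemma}

\begin{proof}
  Since $q$ is a vertex of $\conv A_1$, there is a linear function $w$
  on $\R^2$ with $w(\xi(z))>0$ whenever $\xi(z)\neq0$. After a small
  perturbation, $w$ also takes distinct values at distinct vertices of
  the tiling.

  A shortest directed cycle is a simple closed polygon. If it runs
  counterclockwise, let $z$ be its vertex with the largest value of $w$.
  If it runs clockwise, let $z$ be its vertex with the smallest value.
  Let $z^-\to z\to z^+$ be the two arrows of the cycle at $z$. The
  polygon has a strictly convex corner at $z$, so
  \[
    D=\det(z-z^-,z^+-z)
  \]
  is positive in the first case and negative in the second. Write
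  \[
    \xi(z)=\lambda(z^--z)+\mu(z^+-z).
  \]
  Then $\delta(z^-,z)=\mu D$ and $\delta(z,z^+)=\lambda D$, so $\lambda$
  and $\mu$ have the sign of~$D$. By the choice of $z$, the numbers
  $w(z^--z)$ and $w(z^+-z)$ have the opposite sign. Hence
  $w(\xi(z))<0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:stackable}
  The point $p$ is stackable in $\Cay$.
\end{Lemma}

\begin{proof}
  Suppose that $\Nn(S)$ has a closed sequence with steps $\prec$ and
  $\sim$ that includes a step $\sigma\prec\tau$. Complete this step by a
  shortest sequence of such steps from $\tau$ back to $\sigma$. Two
  cells share at most one facet, so we obtain a cycle of at least three
  distinct cells. For $d\le1$ this is impossible, since the adjacency
  graph of the tiles is a path. So let $d=2$.

  Choose an interior point in each tile of the cycle, and join it to the
  midpoints of the two edges through which the cycle enters and leaves
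  that tile. This gives a simple closed curve $\Gamma$ in the interior
  of~$Q$. After reflecting the plane if necessary, $\Gamma$ runs
  counterclockwise. Let $Z$ be the set of vertices of the tiling
  enclosed by $\Gamma$. They all lie in the interior of~$Q$.

  The edges $zz'$ with $z\in Z$ and $z'\notin Z$ are exactly those
  crossed by $\Gamma$. At such a crossing $z$ lies on the left of
  $\Gamma$. So a counterclockwise quarter turn takes $z'-z$ to a normal
  vector $u$ pointing into the next tile of the cycle, and
  \[
    \delta(z,z')=\langle u,\xi(z)\rangle .
  \]
  By Lemma~\ref{lem:normal} this number is non-negative, and it is
  positive at a step~$\prec$. Thus no arrow enters $Z$, while at least
  one arrow leaves it. In particular, the set
  \[
    Z'=\{z\in Z:\xi(z)\neq0\}
  \]
  is non-empty.

  Let $z\in Z'$. The tiles at $z$ surround it, and each has an angle
  less than $\pi$ there. So there are edges at $z$ strictly on each side
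  of the line $z+\R\,\xi(z)$. One of them carries an arrow $z''\to z$.
  No arrow enters $Z$, so $z''\in Z$. Also $\xi(z'')\ne0$, so
  $z''\in Z'$. Every vertex of the finite set $Z'$ is therefore the head
  of an arrow with tail in~$Z'$. This yields a directed cycle, contrary
  to Lemma~\ref{lem:arrows}.
\end{proof}

\section{Flips between Fine Mixed Subdivisions}
\label{sec:flips}

A chain in the Baues poset may pass through very coarse subdivisions, so
Theorem~\ref{thm:flips} is not a formal consequence of
Theorem~\ref{thm:main}. It does follow from the same lemmas. By
Lemma~\ref{lem:stackable} and the symmetry between the summands, every
point of $\Cay$ located at a vertex of $\conv\Cay$ is stackable. The
case $\dim\Cay=0$ is trivial, so it remains to prove the following.

\begin{Proposition}\label{prop:flips}
  Let $A$ be a point configuration of positive dimension. Suppose that
  the points $p_1,\dots,p_r$ of $A$ located at vertices of $\conv A$ are
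  all stackable. Then the triangulations of $A$ are connected by flips.
\end{Proposition}

\begin{proof}
  Put $S_0=\{A\}$ and $S_k=(S_{k-1})^{p_k}$. By induction, each cell of
  $S_k$ is an iterated pyramid, with apexes among $p_1,\dots,p_k$, over
  a face of $A$ that contains none of these points. Every non-empty face
  contains some $p_k$, so $S_r$ is a triangulation. It suffices to show
  that a triangulation $T\le S_{k-1}$ can be flipped to one that
  refines~$S_k$. In doing so we use the notation of the previous
  sections for the point $p=p_k$. Every triangulation is pulled.

  If $I(T,S_{k-1})$ is empty, then Lemma~\ref{lem:pull} gives
  $T=T^p\le S_k$. Otherwise this ideal contains a minimal class $K$. By
  Lemma~\ref{lem:absorb} and~\eqref{eq:below},
  \[
    T\le T_K\le S_{k-1}.
  \]
  The dependent cells of $T_K$ are the sets $\sigma\cup p$ with
  $\sigma\in K$. Each has $\dim A+2$ points and contains a unique
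  circuit. If $\sigma\sim\tau$ with common facet $F$, then $F\cup p$ is
  already dependent, so $\sigma\cup p$ and $\tau\cup p$ contain the same
  circuit. Hence the circuit is the same throughout~$K$.

  Now $T'=(T_K)^p$ is a triangulation with $T'\le T_K\le S_{k-1}$ and
  \[
    \nu(T')=\nu(T_K)<\nu(T).
  \]
  So $T'$ differs from $T$ by a flip. After finitely many such flips the
  ideal is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  The product of a planar configuration $B$ with $\Delta^m$ is the
  Cayley configuration of $m+1$ copies of~$B$. A configuration on two
  parallel planes in $\R^3$ is affinely isomorphic to the Cayley
  configuration of at most two planar configurations. Apply
  Theorems~\ref{thm:main}, \ref{thm:flips}, and~\ref{thm:cayley}. For
  $\Delta^2\times\Delta^m$ the dimension of the sphere is
  $3(m+1)-(m+2)-2=2m-1$.
\end{proof}

\section{Open Problems}
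\label{sec:problems}

We end with two related questions that our arguments do not decide.

\begin{enumerate}
\item Liu showed that the triangulations of $\Delta^3\times\Delta^m$ are
  connected by flips for all $m$~\cite{Liu:tetrahedron}, and that those
  of $\Delta^4\times\Delta^m$ are not when $m$ is
  large~\cite{Liu:product}. Is $\Baues(\Delta^3\times\Delta^m)$ homotopy
  equivalent to a sphere of dimension $3m-1$? The corresponding
  Minkowski sum is three-dimensional, so Section~\ref{sec:plane} does
  not apply.

\item Let $P_1,\dots,P_n$ be convex polygons in the plane. Does the
  Generalized Baues Problem have a positive answer for the projection of
  $P_1\times\dots\times P_n$ onto $P_1+\dots+P_n$? The induced
  subdivisions are the mixed subdivisions that leave every summand
  undivided. Theorem~\ref{thm:main} covers the case of triangles. For
  other polygons, pulling a vertex divides a summand and so leaves the
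  poset.
\end{enumerate}

\end{document}
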